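\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rr}{\mathcal{R}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Core}{Core}

\begin{document}

\title{Counting Schur Rings over Cyclic Groups of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Formulas for the number $\Omega(n)$ of Schur rings over the cyclic group of
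order $n$ have been known when $n$ is a prime power, a product of two primes, or
four times a prime. We parametrize these rings bijectively for every $n$ by means
of Dirichlet characters, and obtain a formula for $\Omega(n)$ as a sum of Euler
products. We deduce that $\log\Omega(n)=(\log n)^{(\log 3)/3+o(1)}$ for almost
all $n$, and we find the maximal order of $\log\log\Omega(n)$. We also show that
the analogue of Higman's PORC conjecture, which holds for prime powers, is false
for square-free orders.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. For $C\subseteq G$, write $\overline C$ for the sum
of the elements of $C$ in $\C[G]$. A subalgebra $S$ of $\C[G]$ is a
\emph{Schur ring} if it has a basis $\overline{C_1},\ldots,\overline{C_r}$, where
the $C_i$ form a partition of $G$ which has the identity as a part and is
permuted by inversion. The $C_i$ are the \emph{$S$-classes}. The structure
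constants are integers, so the same partitions arise over every field of
characteristic zero. We write $\Omega(n)$ for the number of Schur rings over the
cyclic group $Z_n$, $\tau(n)$ for the number of divisors of $n$, and $s(n)$ for
the number of subgroups of $(\Z/n\Z)^\ast$.

Leung and Man \cite{LeungII,LeungI} showed how all Schur rings over $Z_n$ are
built recursively. One ring may be built in many ways, so their theorem does not
itself count the rings. Liskovets and P\"oschel \cite{Liskovets} and Kov\'acs
\cite{Kovacs} counted the wreath-indecomposable rings for prime power orders.
Misseldine \cite{Counting} found recursions for $\Omega(p^a)$; in that paper
$\Omega$ is indexed by the exponent $a$. Keller, Misseldine, and Sullivan
\cite{KMS} determined $\Omega(pq)$ and $\Omega(4p)$. The survey \cite{Survey}
describes these results and lists $\Omega(n)$ for $n\le400$, found by computer.
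We know of no formula for other families of orders, and of no result on the
growth of $\Omega(n)$ for general $n$.

In this paper we treat every $n$. We show that each Schur ring over $Z_n$ is
spanned by a subset of one fixed basis of $\C[Z_n]$, and we determine which
subsets occur (Theorem~\ref{thm:bijection}). This leads to a formula
\[
\Omega(n)=\sum_{\preceq}\ \sum_{(\U,\W)}\ \prod_{\ell\mid\varphi(n)}
\Omega_\ell(\preceq,\U,\W)
\]
(Theorem~\ref{thm:count}). The sums run over combinatorial objects attached to
the factorization of $n$, and the factor at the prime $\ell$ counts
configurations of subgroups in one abelian $\ell$-group. We evaluate the formula
explicitly for $n=pqr$, and for $n=p^aq^b$ when $p\nmid q-1$ and $q\nmid p-1$.
With $\gamma=(\log3)/3=0.366\ldots$, we then prove in Theorem~\ref{thm:growth}
that
\[
\log\Omega(n)=(\log n)^{\gamma+o(1)}\ \text{ for almost all }n,
\qquad
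\limsup_{n\to\infty}\frac{\log\log\Omega(n)}{\log n/\log\log n}=\gamma .
\]
In particular, $\Omega(n)$ has no polynomial or quasi-polynomial upper bound.

We do not give the factors $\Omega_\ell$ in closed form for all $n$, and there
is an obstruction to doing so. A function on the primes is \emph{PORC} if, for
some modulus, it is given by a polynomial on each residue class, apart from
finitely many primes. Higman's conjecture \cite{Higman} predicts that the number
of groups of order $p^a$ is PORC. Misseldine \cite{Counting} drew a parallel with
Schur rings, as $\Omega(p^a)$ is a polynomial in $\tau(p-1)$ for odd $p$. The
formula for $\Omega(pq)$ is likewise polynomial in divisor counts and in the
primes dividing both $p-1$ and $q-1$. Theorem~\ref{thm:porc} shows that this
pattern ends: for suitable square-free orders, the dependence on such a common
prime is not PORC.

The closest earlier parametrizations are due to Muzychuk. He described the
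rational Schur rings over $Z_n$ by lattices of divisors \cite{Muzychuk93} and
the classes of arbitrary ones in \cite{Muzychuk94}. For square-free $n$ he gave a
complete classification by finite topologies and families of groups
\cite{Muzychuk98}, following a suggestion of Gol'fand; the square-free case of
Theorem~\ref{thm:bijection} is a form of that result. Our boxes play the role of
the projectively equivalent sections used by Evdokimov and Ponomarenko
\cite{EP}. Bases of Dirichlet characters adapted to the Fourier transform appear
in Morton \cite{Morton}. The use of matroids to disprove polynomiality follows
Belkale and Brosnan \cite{BB}.

\section{Dirichlet Characters and Lattices of Divisors}

A \emph{character} will mean a primitive Dirichlet character. Its conductor is
$f_\chi$, and $\chi\psi$ denotes the primitive character inducing the product.
Let $V(m)$ be the group of characters whose conductor divides $m$. It is dual to
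$(\Z/m\Z)^\ast$. Let $V_\ell(m)$ be its Sylow $\ell$-subgroup, and let
$\chi_\ell$ be the $\ell$-primary component of $\chi$. Then
$f_\chi=\lcm_\ell f_{\chi_\ell}$. We write $v_p$ for the $p$-adic valuation. The
structure of $(\Z/p^k\Z)^\ast$ gives the following facts.

\begin{Lem}\label{lem:cond}
Let $\chi$ have $\ell$-power order. Then $v_p(f_\chi)\le1$ for all $p\ne\ell$.
Suppose that $\ell$ is odd, and let $c=v_\ell(f_\chi)$. Then $f_\chi$ is odd,
and $v_\ell(f_{\chi^\ell})$ equals $c-1$ if $c\ge3$ and equals $0$ if $c=2$.
\end{Lem}

Identify $Z_n$ with $\Z/n\Z$, and let $H_u$ be its subgroup of order $u$. We
view $\C[Z_n]$ as the space of functions on $Z_n$. The algebra product is
convolution, $\circ$ denotes the pointwise product, and
$\alpha^\ast(x)=\alpha(-x)$. The Fourier transform exchanges the two products up
to a scalar. For $u\mid n$ and $\chi\in V(u)$, define
\[
\beta_{u,\chi}(x)=\begin{cases}\chi(y)&\text{if }x=(n/u)y,\\
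0&\text{if }x\notin H_u.\end{cases}
\]
In particular, $\beta_{u,1}=\overline{H_u}$.

\begin{Lem}\label{lem:basis}
The functions $\beta_{u,\chi}$ form a basis of $\C[Z_n]$, and the following
hold. Terms with coefficient zero are to be omitted.
\begin{enumerate}[(a)]
\item If $w=u/f_\chi$, the Fourier transform of $\beta_{u,\chi}$ is a nonzero
multiple of $\beta_{n/w,\bar\chi}$.
\item If $u'\mid u$, then
$\beta_{u,\chi}\circ\overline{H_{u'}}=\chi(u/u')\,\beta_{u',\chi}$.
\item If $\chi,\psi\in V(u)$, $\theta=\chi\psi$, and $m=\lcm(f_\chi,f_\psi)$, then
\[\beta_{u,\chi}\circ\beta_{u,\psi}=\sum_{d\mid m}\mu(d)\theta(d)\,\beta_{u/d,\theta}.\]
\end{enumerate}
\end{Lem}

\begin{proof}
For fixed $u$, the $\beta_{u,\chi}$ are supported on $H_u$ and restrict to a
basis of the functions on the generators of $H_u$. So we have a basis, by
triangularity. The sum $\sum_{y\bmod u}\chi(y)e^{2\pi ity/u}$ vanishes unless
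$w\mid t$. In that case it is $w\bar\chi(t/w)$ times the Gauss sum of $\chi$,
which is nonzero. This proves (a). Part (b) is the multiplicativity of $\chi$.
Part (c) follows from
$\chi(y)\psi(y)=\theta(y)\sum_{d\mid\gcd(y,m)}\mu(d)$.
\end{proof}

Let $E(u)$ be the set of prime powers greater than $1$ which divide $u$, and put
$E=E(n)$. A \emph{frame} is a preorder $\preceq$ on $E$ which contains
divisibility. Each down-set of a frame has the form $E(u)$; let $L$ be the set of
these divisors $u$. By Birkhoff's correspondence between preorders and rings of
sets, $\preceq\,\mapsto L$ is a bijection from the frames onto the sets of
divisors of $n$ which contain $1$ and $n$ and are closed under $\gcd$ and $\lcm$.

Fix a frame. For $w\mid u$, let $[w,u]=\{d: w\mid d\mid u\}$. When
$[w,u]\subseteq L$, we call $B=E(u)\setminus E(w)$ a \emph{box}, and we say that
$B$ \emph{hangs from} $u$ and \emph{stands on} $w$. Its \emph{norm}
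$\|B\|=u/w$ depends only on $B$. Since $u/\lcm(d,d')=\gcd(u/d,u/d')$, we have
\begin{equation}\label{eq:lcm}
[u/f,u]\subseteq L\ \text{ and }\ [u/f',u]\subseteq L
\quad\Longrightarrow\quad[u/\lcm(f,f'),u]\subseteq L.
\end{equation}

\begin{Lem}\label{lem:box}
A subset $B$ of $E$ is a box if and only if it is convex and $\preceq$ agrees
with divisibility on $B$. In that case $B$ hangs from the divisor $u$ for which
$E(u)$ is the down-set generated by $B$.
\end{Lem}

\begin{proof}
A difference of down-sets is convex. Conversely, if $B$ is convex and generates
$E(u)$, then $E(u)\setminus B$ is a down-set. Now let $B=E(u)\setminus E(w)$ with
$w\mid u$ in $L$. The elements of $[w,u]$ correspond to the down-sets of $B$ under
divisibility, and those in $L$ to the down-sets of $B$ under $\preceq$. Two
preorders have the same down-sets only if they are equal.
\end{proof}

An element $e\in E$ is \emph{free} if $\{e\}$ is a box, that is, if no other
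element is equivalent to $e$. A \emph{run} is a box consisting of powers of one
prime. A box is \emph{flat} if its norm is square-free. Thus the flat boxes are
the antichains of free elements.

\begin{Def}\label{def:label}
A \emph{labelling} $P$ of a frame assigns to each box $B$ a set $P(B)$ of
characters of conductor $\|B\|$. For $u,w\in L$, put
\[
X_u=\bigcup_{B\text{ hangs from }u}P(B),\qquad
Y_w=\bigcup_{B\text{ stands on }w}P(B).
\]
The labelling is \emph{admissible} if all of these sets are groups.
\end{Def}

We set $X_u=Y_u=\emptyset$ for $u\notin L$. By definition, $\chi\in X_u$ if and
only if $\chi\in Y_{u/f_\chi}$. Two intervals in $L$ with the same ratio $f$
give the same box exactly when their tops have the same valuations at the primes
dividing $f$. Hence we have the following \emph{transport rule}:
\begin{equation}\label{eq:T}
\chi\in X_u,\quad[u'/f_\chi,u']\subseteq L,\quad
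v_p(u')=v_p(u)\ \text{for all }p\mid f_\chi
\quad\Longrightarrow\quad\chi\in X_{u'}.
\end{equation}
The corresponding rule holds for the $Y_w$. Conversely, a family of sets
$(X_u)_{u\in L}$ comes from a unique labelling if it satisfies \eqref{eq:T} and
if $[u/f_\chi,u]\subseteq L$ whenever $\chi\in X_u$.

Replacing each divisor $d$ by $n/d$ turns a labelled frame into a \emph{dual}
labelled frame. The set $Y_w$ of the original is the set $X_{n/w}$ of the dual,
and vice versa. Duality therefore preserves admissibility.

\section{Schur Rings}

We recall some standard facts. A subalgebra of $\C[Z_n]$ is a Schur ring if and
only if it is closed under $\circ$ and $\ast$ and contains $\overline{H_1}$ and
$\overline{H_n}$ \cite[Lemma 1.3]{Muzychuk94}. It follows that the Fourier
transform $\widehat S$ of a Schur ring $S$ is a Schur ring. By Schur's theorem
on multipliers \cite[Theorem 23.9]{Wielandt}, $S$ is invariant under
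multiplication of the argument by a unit modulo $n$. The set
\[L(S)=\{u\mid n:\overline{H_u}\in S\}\]
is closed under $\gcd$ and $\lcm$, so it determines a frame. For $u\in L(S)$,
the members of $S$ supported on $H_u$ form a Schur ring over $H_u$, and those
constant on the cosets of $H_u$ are the inflations of a Schur ring over $Z_n/H_u$.

\begin{Thm}[\cite{LeungII,LeungI}]\label{thm:LM}
Every Schur ring $S$ over $Z_n$ satisfies at least one of the following.
\begin{enumerate}[(a)]
\item $S$ is spanned by $\overline{H_1}$ and $\overline{H_n}$.
\item The $S$-classes are the orbits of a group of automorphisms.
\item $S=S_1\otimes S_2$, where $S_i$ is a Schur ring over $Z_{n_i}$ and
$n=n_1n_2$ with $n_1,n_2>1$ coprime.
\item There are $w\mid u$ in $L(S)$, with $w>1$ and $u<n$, such that each
$S$-class outside $H_u$ is a union of cosets of $H_w$.
\end{enumerate}
\end{Thm}

Let $\Core(S)$ be the space of $\alpha\in S$ such that
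$\alpha\circ\overline{H_u}=0$ for all $u\in L(S)\setminus\{n\}$ and
$\alpha\cdot\overline{H_w}=0$ for all $w\in L(S)\setminus\{1\}$.

\begin{Lem}\label{lem:core}
If $\Core(S)\neq0$, then $L(S)$ contains every divisor of $n$.
\end{Lem}

\begin{proof}
We use induction on $n$. Let $n>1$ and $0\ne\alpha\in\Core(S)$, and consider the
cases of Theorem~\ref{thm:LM}. In case (a), $\alpha$ vanishes at $0$, is constant
elsewhere, and has sum zero, which is impossible. In case (b), the conclusion
holds because all subgroups are characteristic. In case (c), each function
$\alpha(\,\cdot\,,x_2)$ lies in $\Core(S_1)$, so $\Core(S_1)\ne0$. Similarly
$\Core(S_2)\neq0$, and induction applies. In case (d), $\alpha$ vanishes on
$H_u$ and so is constant on all cosets of $H_w$. Then
$w\alpha=\alpha\cdot\overline{H_w}=0$, a contradiction.
\end{proof}

\section{A Correspondence Between Schur Rings and Dirichlet Characters}

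\begin{Prop}\label{prop:span}
Every Schur ring $S$ over $Z_n$ is spanned by functions $\beta_{u,\chi}$ for
which $[u/f_\chi,u]\subseteq L(S)$.
\end{Prop}

\begin{proof}
We use induction on $n$. The maps $\alpha\mapsto\alpha\circ\overline{H_u}$ and
$\alpha\mapsto\alpha\cdot\overline{H_w}/w$ in the definition of the core are
orthogonal projections of $S$ for the standard Hermitian form. So $S$ is the sum
of $\Core(S)$ and their images. The images are Schur rings over $H_u\cong Z_u$
and inflations of Schur rings over $Z_{n/w}$. Extension by zero sends
$\beta_{d,\chi}$ to $\beta_{d,\chi}$, and inflation sends it to
$\beta_{wd,\chi}$. By induction, the images are spanned as claimed.

Suppose that $\Core(S)\ne0$. By Lemma~\ref{lem:core}, $L(S)$ contains all
divisors, so the members of the core are supported on the units. The core is
invariant under the units by Schur's theorem. It is therefore spanned by
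characters of $(\Z/n\Z)^\ast$, extended by zero. An imprimitive one has a nonzero
sum over $1+H_p$ for some prime $p\mid n$, and so is not in the core. The
primitive ones are the $\beta_{n,\chi}$ with $f_\chi=n$.
\end{proof}

\begin{Thm}\label{thm:bijection}
For every $n$, the map
\[(\preceq,P)\longmapsto S=\Span\{\beta_{u,\chi}:u\in L,\ \chi\in X_u\}\]
is a bijection from the frames with an admissible labelling onto the Schur rings
over $Z_n$.
\end{Thm}

\begin{proof}
Let $P$ be admissible. Then $S$ contains $\overline{H_1}$ and $\overline{H_n}$.
It is closed under $\ast$, since $\beta_{u,\chi}^\ast=\chi(-1)\beta_{u,\chi}$.
We next observe that
\begin{equation}\label{eq:restrict}
\chi\in X_u,\quad u'\in L,\quad u'\mid u,\quad\gcd(u/u',f_\chi)=1
\quad\Longrightarrow\quad\chi\in X_{u'}.
\end{equation}
Indeed, $u'/d=\gcd(u',u/d)\in L$ for each $d\mid f_\chi$, so \eqref{eq:T}
applies. By Lemma~\ref{lem:basis}(b) and \eqref{eq:restrict}, the pointwise
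product of two spanning functions is zero or a multiple of
$\beta_{u,\chi}\circ\beta_{u,\psi}$ for some $u\in L$ and $\chi,\psi\in X_u$.
Expand this by Lemma~\ref{lem:basis}(c). We have $\theta\in X_u$, and each $u/d$
is in $L$ by \eqref{eq:lcm}. If $\theta(d)\ne0$, then $\theta\in X_{u/d}$ by
\eqref{eq:restrict}. So $S$ is closed under $\circ$. By
Lemma~\ref{lem:basis}(a), $\widehat S$ is the space attached to the dual
labelling, and it too is closed under $\circ$. Thus $S$ is closed under
convolution and is a Schur ring. Since the $\beta_{u,\chi}$ are linearly
independent, $S$ determines $L$ and the $X_u$. So the map is injective.

Conversely, let $S$ be a Schur ring. Put $L=L(S)$ and
$X_u=\{\chi:\beta_{u,\chi}\in S\}$. By Proposition~\ref{prop:span}, $S$ is spanned
by a subset of the basis, and $[u/f_\chi,u]\subseteq L$ for all $\chi\in X_u$. In
particular, every basis function occurring in the expansion of a member of $S$
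lies in $S$. The term $d=1$ of Lemma~\ref{lem:basis}(c) then shows that $X_u$ is
a group for $u\in L$, and Lemma~\ref{lem:basis}(b) gives \eqref{eq:restrict}.
Applying these two statements to $\widehat S$, we find that
$Y_w=\{\chi:\beta_{wf_\chi,\chi}\in S\}$ is a group for $w\in L$, and that
\begin{equation}\label{eq:inflate}
\chi\in Y_w,\quad w'\in L,\quad w\mid w',\quad\gcd(w'/w,f_\chi)=1
\quad\Longrightarrow\quad\chi\in Y_{w'}.
\end{equation}
It remains to check \eqref{eq:T}. Under its hypotheses, \eqref{eq:restrict}
gives $\chi\in X_{\gcd(u,u')}$. Then \eqref{eq:inflate}, with
$w=\gcd(u,u')/f_\chi$ and $w'=u'/f_\chi$, gives $\chi\in X_{u'}$.
\end{proof}

\section{Counting Schur Rings over $Z_n$}

We now separate an admissible labelling into its Sylow parts. Call a labelling
\emph{$\ell$-primary} if all its characters have $\ell$-power order. The parts
are not independent, but they interact only through conductors divisible by the
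square of an odd prime.

A \emph{profile} of a frame is a pair $(\U,\W)$ of subsets of
$L\times\{p\text{ odd prime}:p^2\mid n\}$. The profile of an admissible
labelling is defined as follows. We put $(u,p)$ in $\U$ when $p^2$ divides the
conductor of some member of $X_u$, and $(w,p)$ in $\W$ when $p^2$ divides the
conductor of some member of $Y_w$.

\begin{Def}\label{def:local}
Let $\Omega_\ell(\preceq,\U,\W)$ be the number of admissible $\ell$-primary
labellings of $\preceq$ such that
\begin{enumerate}[(i)]
\item the profile of the labelling consists of the pairs in $\U$ and in $\W$,
respectively, whose second entry is $\ell$;
\item for $p\ne\ell$, we have $X_u\subseteq X_{u/p}$ whenever $(u,p)\in\U$, and
$Y_w\subseteq Y_{wp}$ whenever $(w,p)\in\W$.
\end{enumerate}
\end{Def}

\begin{Thm}\label{thm:count}
For every $n\ge1$, the number of Schur rings over $Z_n$ is
\begin{equation}\label{eq:count}
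\Omega(n)=\sum_{\preceq}\ \sum_{(\U,\W)}\ \prod_{\ell\mid\varphi(n)}
\Omega_\ell(\preceq,\U,\W),
\end{equation}
where $\preceq$ runs over the frames, $(\U,\W)$ over the profiles of $\preceq$,
and $\ell$ over primes.
\end{Thm}

\begin{proof}
By Theorem~\ref{thm:bijection}, it suffices to show that the product counts the
admissible labellings $P$ of $\preceq$ with profile $(\U,\W)$.

Given such a $P$, let $P_\ell$ consist of its characters of $\ell$-power order.
The sets $X_{u,\ell}$ and $Y_{w,\ell}$ of $P_\ell$ are the Sylow subgroups of
$X_u$ and $Y_w$. So the $P_\ell$ are admissible and determine $P$. They satisfy
(i) by Lemma~\ref{lem:cond}. To prove (ii), let $(u,p)\in\U$ and
$\psi\in X_{u,\ell}$ with $\ell\ne p$. Taking powers and using
Lemma~\ref{lem:cond}, we find $\chi\in X_{u,p}$ with $v_p(f_\chi)=2$. Let
$m=f_{\chi\psi}=\lcm(f_\chi,f_\psi)$. Then $[u/m,u]\subseteq L$ and
$\chi\psi\in Y_{u/m}$. Since $\psi$ is a power of $\chi\psi$, we get
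$\psi\in Y_{u/m}$, that is, $\psi\in X_{uf_\psi/m}$. By Lemma~\ref{lem:cond},
$pf_\psi$ divides $m$, and the two have the same valuation at each prime
dividing $f_\psi$. So \eqref{eq:T} gives $\psi\in X_{u/p}$. The other half of
(ii) is dual.

Conversely, let labellings $P_\ell$ as in Definition~\ref{def:local} be given.
Put $X_u=\prod_\ell X_{u,\ell}$ and $Y_w=\prod_\ell Y_{w,\ell}$. By
\eqref{eq:lcm}, $[u/f_\chi,u]\subseteq L$ for $\chi\in X_u$. Also \eqref{eq:T}
holds, as it holds for each component. So the groups $X_u$ come from a labelling
$P$. We claim that
\begin{equation}\label{eq:claim}
\chi\in X_u\quad\Longrightarrow\quad\chi\in Y_{u/f_\chi}.
\end{equation}
The reverse implication then follows by duality. Together they show that $P$ is
admissible. Its parts are the $P_\ell$, and its profile is $(\U,\W)$ by (i).

We prove \eqref{eq:claim} by induction on $f_\chi$. Put $w=u/f_\chi$, fix
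$\ell$, and let $\psi=\chi_\ell$. We know that $\psi\in Y_{u/f_\psi,\ell}$ and
must show that $\psi\in Y_{w,\ell}$. All intervals used below lie in
$[w,u]\subseteq L$. If $v_p(f_\chi)=v_p(f_\psi)$ for every $p\mid f_\psi$, the
transport rule finishes the proof.

Otherwise, choose $p\mid f_\psi$ with $c=v_p(f_\chi)>v_p(f_\psi)$. Then $c\ge2$.
By Lemma~\ref{lem:cond}, $c=v_p(f_{\chi_p})$, so $p\ne\ell$, and $p$ is odd.
Hence $(u,p)\in\U$ by (i), and (ii) gives $\chi_t\in X_{u/p,t}$ for all primes
$t\ne p$. Let $g=f_{\chi_p}$ and $\eta=\chi_p^{\,p}$. The group $Y_{u/g,p}$
contains $\chi_p$ and therefore $\eta$, so $\eta\in X_{uf_\eta/g,\,p}$. By
Lemma~\ref{lem:cond}, $pf_\eta$ divides $g$, and the two have the same valuation
at each prime dividing $f_\eta$. So $\eta\in X_{u/p,p}$ by \eqref{eq:T}. It
follows that
\[\chi'=\eta\prod_{t\ne p}\chi_t\in X_{u/p}.\]
The conductor $f_{\chi'}$ divides $f_\chi/p$. At $p$, both have valuation $c-1$,
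because $v_p(f_\psi)=1$. At any other prime $t\mid f_\psi$ they also have the same
valuation, because $v_t(g)\le1\le v_t(f_\psi)$. By induction,
$\psi\in Y_{w',\ell}$ for $w'=u/(pf_{\chi'})$. The transport rule now gives
$\psi\in Y_{w,\ell}$.
\end{proof}

Most of the factors in \eqref{eq:count} have a simpler description. A
\emph{coherent family} is a choice of subgroups $X_C\le V(\|C\|)$, one for each
flat box $C$, such that
\[X_C\cap V(\|C'\|)=X_{C'}\quad\text{whenever }C'\subseteq C.\]
Coherent families are the products of their $\ell$-primary parts, which may be
chosen independently.

\begin{Lem}\label{lem:tame}
If $\ell^2\nmid n$, the admissible $\ell$-primary labellings correspond
bijectively to the coherent families of $\ell$-groups. Under this correspondence
$X_u=X_{C(u)}$, where $C(u)$ is the set of free maximal elements of $E(u)$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:cond}, only flat boxes carry characters. Put
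$X_C=\bigcup_{C'\subseteq C}P(C')$. The flat boxes hanging from $u$ are the
subsets of $C(u)$, so $X_u=X_{C(u)}$. Dually, each $Y_w$ is some $X_C$. Every
flat box is $C(u)$ for the down-set $E(u)$ which it generates. Thus $P$ is
admissible exactly when all the $X_C$ are groups.
\end{proof}

For square-free $n$ the only profile is the empty one, and so
\begin{equation}\label{eq:sqfree}
\Omega(n)=\sum_{\preceq}\prod_{\ell\mid\varphi(n)}\Omega_\ell(\preceq),
\end{equation}
where $\preceq$ runs over all preorders on the primes dividing $n$, and
$\Omega_\ell(\preceq)$ counts coherent families of $\ell$-groups.

Suppose that subgroups of $V(p)$ and $V(q)$ with indices $d$ and $d'$ are given.
The subgroups of $V(pq)$ which meet $V(p)$ and $V(q)$ in them correspond to the
subgroups of $Z_d\times Z_{d'}$ meeting both factors trivially. By Goursat's
lemma, their number is
\begin{equation}\label{eq:goursat}
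\sum_{k\mid\gcd(d,d')}\varphi(k)=\gcd(d,d').
\end{equation}

\begin{Cor}\label{cor:pqr}
Let $p,q,r$ be distinct primes. Put $x_p=\tau(p-1)$ and
$g_q(d)=\sum_{d'\mid q-1}\gcd(d,d')$. Then
\[
\Omega(pqr)=1+6x_px_qx_r+s(pqr)+\sum_{\mathrm{cyc}}
\Big(3x_p+2x_p\,s(qr)+2\sum_{d\mid p-1}g_q(d)g_r(d)\Big),
\]
where the outer sum is over the three cyclic permutations of $(p,q,r)$.
\end{Cor}

\begin{proof}
We count coherent families for each of the $29$ preorders. The one with a single
class gives $1$, each of the six chains gives $x_px_qx_r$, and the antichain gives
$s(pqr)$. There are three preorders with classes $\{p\}$ and $\{q,r\}$, each
giving $x_p$. There are two partial orders whose only incomparable pair is
$\{q,r\}$, each giving $x_ps(qr)$. There are two whose only comparable pair is
$\{q,r\}$, each giving $\sum_dg_q(d)g_r(d)$ by \eqref{eq:goursat}.
\end{proof}

Next let $n=p^aq^b$. A \emph{tiling} $\T$ of a frame is a set of runs of size at
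least $2$ which contains every run of size at least $2$ inside any of its
members. Its \emph{blocks} are the classes of free elements under the equivalence
generated by lying in a common member of $\T$. For a block $R$ of powers of $p$
and a block $R'$ of powers of $q$, consider the cells $(i,j)$ of the square grid
for which $p^i\in R$ and $q^j\in R'$ are incomparable. Let $\kappa(R,R')$ be the
number of components of this set, where cells sharing a side are adjacent.

\begin{Cor}\label{cor:two}
Let $p$ and $q$ be distinct odd primes with $p\nmid q-1$ and $q\nmid p-1$. For
all $a,b\ge0$,
\[
\Omega(p^aq^b)=\sum_{\preceq}\sum_{\T}\sum_{(d_R)}\ \prod_{R,R'}
\gcd(d_R,d_{R'})^{\kappa(R,R')}.
\]
Here $d_R$ runs over the divisors of $p-1$ for each block $R$ of powers of $p$,
and $d_{R'}$ over the divisors of $q-1$ for each block $R'$ of powers of $q$.
\end{Cor}

\begin{proof}
The group $V_p(n)$ is cyclic. For $c\ge2$, its characters of conductor $p^c$ are
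the generators of its subgroup of order $p^{c-1}$, and it has no other nontrivial
characters. So in an admissible $p$-primary labelling a run carries all of these
generators or none. Admissibility says precisely that the runs carrying them stay
labelled when shortened at either end, down to size $2$. The same holds for $q$.
Thus the pairs $(P_p,P_q)$ correspond to the tilings $\T$, and $\T$ determines
the profile. Condition (ii) holds for $P_p$ and $P_q$ by \eqref{eq:lcm},
\eqref{eq:restrict}, and their duals.

By Lemma~\ref{lem:tame}, the remaining parts together form a coherent family. A
pair $(u,p)$ is in $\U$ exactly when some run $\{e',e\}\in\T$ with $e=pe'$ hangs
from $u$. Then $C(u)$ is $\{e\}$ or $\{e,h\}$, where $h$ is a free power of $q$
incomparable with $e$ and $e'$. All these possibilities occur, by
Lemma~\ref{lem:box}. The condition $X_u\subseteq X_{u/p}$ reads
$X_{\{e\}}\subseteq X_{\{e'\}}$ or $X_{\{e,h\}}\subseteq X_{\{e',h\}}$,
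respectively, and the conditions from $\W$ give the reverse inclusions. The same
holds with $p$ and $q$ exchanged. So we choose one subgroup for each block, say
of index $d_R$, and then one subgroup of $V(pq)$ for each component. Now apply
\eqref{eq:goursat}.
\end{proof}

For $b=0$, the frames are the compositions of $a$. A block of size $k$ arises
from a Catalan number $c_{k-1}$ of tilings, and one recovers the recursion of
\cite{Counting} for odd $p$.

For an example with $p\mid q-1$, take $n=63$ and let $\preceq$ be divisibility.
Each of the six subgroups of $V_3(63)\cong Z_3\times Z_3$ is $X_{63}$ for one
admissible $3$-primary labelling. The two subgroups of $V(7)$ give the empty
profile, for which $\Omega_2=13$. For each of the other four, condition (ii)
leaves $\Omega_2=5$. So this frame contributes $2\cdot13+4\cdot5=46$. The other
eleven frames contribute $141$. Table~\ref{tab:values} lists this value and some
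given by Corollaries~\ref{cor:pqr} and~\ref{cor:two}. All agree with the computer
enumeration in \cite{Survey}.

\begin{table}[hbtp]
\caption{Some Values of $\Omega(n)$}\label{tab:values}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$n$&30&45&63&75&105&225\\\hline
$\Omega(n)$&147&140&187&185&670&2096\\\hline
\end{tabular}
\end{center}
\end{table}

\section{The Growth of $\Omega(n)$}

Let $n>1$ have $r$ distinct prime factors, and $N=|E|$ prime factors counted
with multiplicity. Let $M(n)$ be the largest number of maximal flat boxes in a
frame. It depends only on the exponents in the factorization of $n$. Each subgroup
of $(\Z/n\Z)^\ast$ has at most $\log_2n$ generators, so $\log s(n)\ll(\log n)^2$.
The next result therefore determines $\log\Omega(n)$, for every $n$, up to a
power of $\log n$.

\begin{Prop}\label{prop:bounds}
For all $n>1$,
\[2^{M(n)/(N+1)-1}\le\Omega(n)\le2^{N^2}s(n)^{N^2M(n)}.\]
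\end{Prop}

\begin{proof}
Take a frame with $M(n)$ maximal flat boxes. At least $M(n)/(N+1)$ of them
contain the same power of $2$, or contain none. Delete that power from each. No
two of the resulting boxes hang from the same divisor or stand on the same
divisor. Otherwise their union would be a flat box, and would remain one when the
power of $2$ is restored, contrary to maximality. Discard the empty box if it
occurs, and choose any subset of the rest. Label each chosen box $C$ by the Jacobi
symbol of conductor $\|C\|$, the empty box by the trivial character, and all other
boxes by $\emptyset$. Every $X_u$ and $Y_w$ is then a group of order at most $2$.
This proves the lower bound.

There are at most $2^{N^2}$ frames; fix one. An admissible labelling is
determined by its characters of prime power order. By Lemma~\ref{lem:cond}, a
nontrivial such character lies on a box $B=R\cup T$, where $R$ is a nonempty run
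and $T$ is a flat box of powers of other primes. There are at most $N^2$ choices
of $R$. Let $E_R$ be the set of powers $e$ of other primes for which $R\cup\{e\}$
is a box. Extend $T$ to a maximal antichain $T'$ of $E_R$. There are at most
$M(n)$ such antichains, since each is the intersection of $E_R$ with a maximal
flat box. By Lemma~\ref{lem:box}, $R\cup T'$ is a box and hangs from a divisor
$u$ depending only on $R$ and $T'$. Then $B$ also hangs from $u$, so $X_u$
determines $P(B)$. Hence the labelling is determined by at most $N^2M(n)$
subgroups of $V(n)$.
\end{proof}

\begin{Lem}\label{lem:MM}
We have $3^{\lfloor r/3\rfloor}\le M(n)\le3^{N/3}$. For every $y\ge2$, we also
have $M(n)\le(N+1)^y\,3^{\log n/(3\log y)}$.
\end{Lem}

\begin{proof}
Arrange $3\lfloor r/3\rfloor$ of the primes in mutually incomparable chains of
size $3$. Put all other elements of $E$ in one class above them. Every transversal
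of the chains is a maximal flat box, which gives the lower bound.

Moon and Moser \cite{MM} proved that a graph on $k$ vertices has at most
$3^{k/3}$ maximal independent sets. Applied to the comparability graph of the free
elements, this gives $M(n)\le3^{N/3}$. For the last bound, the powers of primes
$p\le y$ in a maximal flat box can be chosen in at most $(N+1)^y$ ways. The rest of
the box is a maximal antichain among the free powers of larger primes which are
incomparable with these. There are at most $\log n/\log y$ such elements.
\end{proof}

\begin{Thm}\label{thm:growth}
Let $\gamma=(\log3)/3$. Then $\log\Omega(n)=(\log n)^{\gamma+o(1)}$ as
$n\to\infty$ through a set of density one, and
\[\limsup_{n\to\infty}\frac{\log\log\Omega(n)}{\log n/\log\log n}=\gamma.\]
\end{Thm}

\begin{proof}
By the Hardy--Ramanujan theorem, $r\sim N\sim\log\log n$ on a set of density
one. There $M(n)=(\log n)^{\gamma+o(1)}$ by Lemma~\ref{lem:MM}. Martin and
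Troupe \cite[Theorem 1.1]{MT} proved that $\log s(n)$ is asymptotically normal,
with mean and variance constant multiples of $(\log\log n)^2$ and
$(\log\log n)^3$. So $\log s(n)\le(\log\log n)^3$ for almost all $n$. The first
statement now follows from Proposition~\ref{prop:bounds}.

Taking $y=\log n/(\log\log n)^3$ in Lemma~\ref{lem:MM} gives
$\log M(n)\le(\gamma+o(1))\log n/\log\log n$ for all $n$. If $n$ is the product
of the first $r$ primes, then $r\sim\log n/\log\log n$, and the lower bound of
Lemma~\ref{lem:MM} matches this. Proposition~\ref{prop:bounds} gives the second
statement.
\end{proof}

\section{Schur Rings and the PORC Conjecture}

We first formulate the analogue of Higman's conjecture. Fix even positive
integers $k=(k_1,\ldots,k_r)$, with product $K$, and a prime $\ell\nmid K$. We say
that distinct primes $p_1,\ldots,p_r$ have \emph{type} $(k,\ell)$ if
\[p_i-1=k_i\,\ell\,m_i\qquad(1\le i\le r),\]
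where the $m_i$ are pairwise coprime and are coprime to $K\ell$.

For a finite poset $\Pi$, let $\nu_\Pi(\ell)$ be the number of families of
subspaces $X_C\le\F_\ell^C$, indexed by the antichains of $\Pi$, such that
$X_C\cap\F_\ell^{C'}=X_{C'}$ for $C'\subseteq C$. We call these families coherent
as well.

\begin{Prop}\label{prop:poly}
There is a unique polynomial $F_{k,\ell}$ such that
\[\Omega(p_1\cdots p_r)=F_{k,\ell}(\tau(m_1),\ldots,\tau(m_r))\]
for all primes of type $(k,\ell)$. Its coefficient of $x_1\cdots x_r$ is
\begin{equation}\label{eq:top}
A_k(\ell)=\sum_\Pi\nu_\Pi(\ell)\prod_{t\mid K}\Omega_t(\Pi),
\end{equation}
where $\Pi$ runs over the partial orders on $\{1,\ldots,r\}$ and $t$ over primes.
The factors $\Omega_t(\Pi)$ depend only on $k$, $t$, and $\Pi$.
\end{Prop}

\begin{proof}
We use \eqref{eq:sqfree}. The factor at a prime $t\mid K\ell$ depends only on
the preorder and on the numbers $v_t(k_i\ell)$. The factor at a prime $t\mid m_i$
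is $v_t(m_i)+1$ if $p_i$ is free, and is $1$ otherwise. So these last factors
contribute $\prod\tau(m_i)$, taken over the free $p_i$. All the $p_i$ are free
exactly when the preorder is a partial order. This gives existence and
\eqref{eq:top}.

For uniqueness it suffices to show that, once $p_1,\ldots,p_{i-1}$ are chosen,
$\tau(m_i)$ can be arbitrarily large. Let $Q=K\ell m_1\cdots m_{i-1}$, and let
$D$ be any positive integer coprime to $Q$. As $k_i$ is even, the Chinese
remainder theorem gives a multiple $m$ of $D$ with $m(1+k_i\ell m)$ coprime to
$Q$. By Dirichlet's theorem, there are infinitely many primes
$p_i\equiv1+k_i\ell m\pmod{k_i\ell QD}$. For these, $m_i$ is coprime to $Q$ and
divisible by $D$.
\end{proof}

The analogue of the PORC conjecture asserts that, for each $k$, the coefficients
of $F_{k,\ell}$ are PORC functions of $\ell$. This is true for $r\le2$, because
$\Omega(p)=\tau(p-1)$ and $\Omega(pq)=1+2\tau(p-1)\tau(q-1)+s(pq)$ \cite{KMS}.

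Let $\rr$ be the ring of functions of a large prime $\ell$ which, for some
modulus, agree with a rational function on each residue class for all
sufficiently large $\ell$. It contains the PORC functions. If a member of $\rr$ is
nonzero for all large $\ell$, then its reciprocal is in $\rr$.

\begin{Lem}\label{lem:isolate}
If $A_k\in\rr$ for all $k$, then $\nu_\Pi\in\rr$ for every finite poset $\Pi$.
\end{Lem}

\begin{proof}
The function $\nu_\Pi$ depends only on the incomparability graph $\Gamma$ of
$\Pi$; denote it by $\nu_\Gamma$. Let $r=|\Pi|$. Choose distinct odd primes
$t_{ij}=t_{ji}$ for the pairs $\{i,j\}$, and put $k_i=2\prod_{j\ne i}t_{ij}$. The
factor at $t_{ij}$ in \eqref{eq:top} is $4$ if $i$ and $j$ are comparable.
Otherwise it is $t_{ij}+3$, the number of subspaces of a plane over $\F_{t_{ij}}$.
Hence
\[
A_k(\ell)=\sum_\Gamma o(\Gamma)\,\nu_\Gamma(2)\,\nu_\Gamma(\ell)
\prod_{\{i,j\}\in\Gamma}(t_{ij}+3)\prod_{\{i,j\}\notin\Gamma}4,
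\]
where $o(\Gamma)$ counts the partial orders with incomparability graph $\Gamma$.
Let each $t_{ij}$ take two values, with all values distinct. The resulting linear
system has as its matrix a tensor product of invertible $2\times2$ matrices. So
each $o(\Gamma)\nu_\Gamma(2)\nu_\Gamma(\ell)$ is a rational linear combination of
finitely many $A_k(\ell)$. Finally, $\nu_\Gamma(2)\ge1$.
\end{proof}

For a subspace $X\le\F_\ell^R$ and $A\subseteq R$, let
$\rho_X(A)=\dim\F_\ell^A/(X\cap\F_\ell^A)$. This is the rank, in $\F_\ell^R/X$, of
the basis vectors indexed by $A$. Call $X$ \emph{loopless} if it contains no basis
vector.

\begin{Lem}\label{lem:ranks}
Suppose that $\nu_\Pi\in\rr$ for every $\Pi$. Let $R$ be a finite set with two
partitions $\mathcal A$ and $\mathcal B$. Then the number of loopless
$X\le\F_\ell^R$ for which $\rho_X$ takes prescribed values on all parts of
$\mathcal A$ and $\mathcal B$ is in $\rr$.
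\end{Lem}

\begin{proof}
Let $\nu^\circ_\Pi$ count the coherent families of loopless subspaces. Given any
coherent family, let $J=\{i:X_{\{i\}}\ne0\}$. Then
$X_C=\F_\ell^{C\cap J}\oplus X_{C\setminus J}$. So
$\nu_\Pi=\sum_{\Pi'\subseteq\Pi}\nu^\circ_{\Pi'}$, summed over induced subposets,
and $\nu^\circ_\Pi\in\rr$ by induction. Also $\nu^\circ_\Pi\ge1$, because of the
zero family.

Let $U$ be a union of mutually incomparable chains $U_A$ of size $b_A\ge0$, for
$A\in\mathcal A$. Let $D$ be a similar union of chains $D_B$ of size $b'_B\ge0$,
for $B\in\mathcal B$. Order $\Pi=D\sqcup R\sqcup U$ as follows. The set $R$ is an
antichain, $U_A$ lies above $R\setminus A$, $D_B$ lies below $R\setminus B$, and
$D$ lies below $U$. There are no other relations. Since the parts of each
partition are disjoint, every antichain of $\Pi$ lies in $R$, in $U$, in $D$, in a
set $A\cup\{y\}$ with $y\in U_A$, or in a set $B\cup\{y\}$ with $y\in D_B$.

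Two distinct sets of the last two kinds meet only inside $R$. Each meets
$U\cup D$ only in $y$, and $X_{\{y\}}=0$ for a loopless family. So a loopless
coherent family on $\Pi$ amounts to a loopless $X=X_R$, loopless coherent families
on $U$ and on $D$, and an independent choice for each $y$. For $y\in U_A$, the
space $X_{A\cup\{y\}}$ is either $X\cap\F_\ell^A$ or its span with
$\varepsilon_y-z$. Here $\varepsilon_y$ is the basis vector, and $z$ is a nonzero
class of $\F_\ell^A/(X\cap\F_\ell^A)$. This gives $\ell^{\rho_X(A)}$ choices, and
the same holds for $y\in D_B$. Therefore
\[
\frac{\nu^\circ_\Pi}{\nu^\circ_U\,\nu^\circ_D}=\sum_{X\text{ loopless}}\
\prod_{A\in\mathcal A}\ell^{\,b_A\rho_X(A)}
\prod_{B\in\mathcal B}\ell^{\,b'_B\rho_X(B)}
\]
is in $\rr$. Let all $b_A$ and $b'_B$ range over $0,\ldots,|R|$. We obtain a linear
system for the numbers in the statement. Its matrix is a tensor power of the
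Vandermonde matrix of $1,\ell,\ldots,\ell^{|R|}$, which is invertible over the
field of rational functions in $\ell$.
\end{proof}

The next lemma is an instance of von Staudt's constructions; see Mac~Lane
\cite{MacLane}.

\begin{Lem}\label{lem:matroid}
There is a loopless matroid which, for all large primes $\ell$, is representable
over $\F_\ell$ if and only if $2$ is a cube modulo $\ell$.
\end{Lem}

\begin{proof}
Let $\xi=\sqrt[3]2$. Take the matroid of the following vectors in $\Q(\xi)^3$:
the basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$, the vector
$z=\varepsilon_1-\varepsilon_2-\varepsilon_3$, and
\[
a(c)=\varepsilon_1-c\varepsilon_2,\quad b(c)=\varepsilon_2-c\varepsilon_3,\quad
h(c)=\varepsilon_1-c\varepsilon_3\qquad(c\in\{1,\xi,\xi^2,2\}).
\]
If $2$ is a cube modulo $\ell$, there is a homomorphism $\Z[\xi]\to\F_\ell$. It
preserves all ranks unless $\ell$ divides the norm of a nonzero minor.

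Conversely, take a representation over $\F_\ell$. After scaling, the elements
$a(c)$, $b(c)$, $h(c)$ are represented by $\varepsilon_1-a_c\varepsilon_2$,
$\varepsilon_2-b_c\varepsilon_3$, $\varepsilon_1-h_c\varepsilon_3$, with
$a_1=b_1=1$. The dependence of $a(c),b(c'),h(cc')$ gives $h_{cc'}=a_cb_{c'}$.
Hence $a_c=b_c=h_c$ for all $c$, and $a_2=a_\xi^3$. The element $z$ lies in the
span of $\varepsilon_3,a(1)$ and in that of $\varepsilon_2,h(1)$. So it is
represented by a multiple of $\varepsilon_1-\varepsilon_2-\varepsilon_3$. As
$a(2)$ lies in the span of $z$ and $b(1)$, we get $a_2=2$.
\end{proof}

\begin{Thm}\label{thm:porc}
There is a tuple $k$ for which the coefficient $A_k(\ell)$ of $x_1\cdots x_r$ in
$F_{k,\ell}$ is not a PORC function of $\ell$. In fact, it is not given by
rational functions on residue classes.
\end{Thm}

\begin{proof}
Suppose that every $A_k$ is in $\rr$. Let $I$ be the ground set of the matroid of
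Lemma~\ref{lem:matroid}, and let $R=\{(i,T):i\in T\subseteq I\}$. Partition $R$ by
its first coordinate and by its second. Let $\lambda(\ell)$ be the number of
loopless $X\le\F_\ell^R$ such that $\rho_X$ is $1$ on the part of each $i$, and is
the rank of $T$ on the part of each $T$. By Lemmas~\ref{lem:isolate}
and~\ref{lem:ranks}, $\lambda\in\rr$.

For such an $X$, the images in $\F_\ell^R/X$ of the basis vectors $(i,T)$ with $i$
fixed are nonzero multiples of one vector $z_i$. These vectors represent the
matroid. Conversely, a representation $(z_i)$ gives such an $X$, namely the kernel
of $(i,T)\mapsto z_i$. So for large $\ell$, we have $\lambda(\ell)\ne0$ if and only
if $2$ is a cube modulo $\ell$.

Let $m$ be a modulus for $\lambda$. No abelian number field contains
$\sqrt[3]2$, so $\Q(\zeta_{3m},\sqrt[3]2)$ is a cyclic cubic extension of
$\Q(\zeta_{3m})$. By Chebotarev's theorem, $2$ is a cube modulo infinitely many
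primes $\ell\equiv1\pmod{3m}$, and is a non-cube modulo infinitely many others. The
rational function which represents $\lambda$ on this class is therefore nonzero
and has infinitely many zeros. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} P.~Belkale and P.~Brosnan. Matroids, motives, and a conjecture of
Kontsevich. \emph{Duke Math. J.}, 116:147--188, 2003.

\bibitem{EP} S.~Evdokimov and I.~Ponomarenko. Coset closure of a circulant S-ring
and schurity problem. arXiv:1404.5826.

\bibitem{Higman} G.~Higman. Enumerating $p$-groups. II: Problems whose solution is
PORC. \emph{Proc. London Math. Soc.}, 10:566--582, 1960.

\bibitem{KMS} J.~Keller, A.~Misseldine, and M.~Sullivan. Counting Schur rings over
cyclic groups of semi-prime order. arXiv:2005.06373.

\bibitem{Kovacs} I.~Kov\'acs. The number of indecomposable Schur rings over a
cyclic 2-group. \emph{S\'em. Lothar. Combin.}, 51:B51h, 2005.

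\bibitem{LeungII} K.~H. Leung and S.~H. Man. On Schur rings over cyclic groups, II.
\emph{J. Algebra}, 183:273--285, 1996.

\bibitem{LeungI} K.~H. Leung and S.~H. Man. On Schur rings over cyclic groups.
\emph{Israel J. Math.}, 106:251--267, 1998.

\bibitem{Liskovets} V.~Liskovets and R.~P\"oschel. Counting circulant graphs of
prime-power order by decomposing into orbit enumeration problems.
\emph{Discrete Math.}, 214:173--191, 2000.

\bibitem{MacLane} S.~Mac~Lane. Some interpretations of abstract linear dependence
in terms of projective geometry. \emph{Amer. J. Math.}, 58:236--240, 1936.

\bibitem{MT} G.~Martin and L.~Troupe. The distribution of the number of subgroups
of the multiplicative group. \emph{J. Aust. Math. Soc.}, 108, 2020.
arXiv:1710.00124.

\bibitem{Counting} A.~Misseldine. Counting Schur rings over cyclic groups.
arXiv:1508.03757.

\bibitem{Survey} A.~Misseldine. Enumeration techniques on cyclic Schur rings.
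arXiv:2112.03422.

\bibitem{MM} J.~W. Moon and L.~Moser. On cliques in graphs.
\emph{Israel J. Math.}, 3:23--28, 1965.

\bibitem{Morton} P.~Morton. On the eigenvectors of Schur's matrix.
\emph{J. Number Theory}, 12:122--127, 1980.

\bibitem{Muzychuk93} M.~Muzychuk. The structure of rational Schur rings over
cyclic groups. \emph{European J. Combin.}, 14:479--490, 1993.

\bibitem{Muzychuk94} M.~Muzychuk. On the structure of basic sets of Schur rings
over cyclic groups. \emph{J. Algebra}, 169:655--678, 1994.

\bibitem{Muzychuk98} M.~Muzychuk. The structure of Schur rings over cyclic groups
of square-free order. \emph{Acta Appl. Math.}, 52:163--181, 1998.

\bibitem{Wielandt} H.~Wielandt. \emph{Finite Permutation Groups}. Academic Press,
New York--London, 1964.

\end{thebibliography}
\end{document}
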